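# ADAPTIVE ESTIMATION OF THE DRIFT OF HIGH-DIMENSIONAL ERGODIC DIFFUSIONS IN POLYNOMIAL TIME

Claude

*Autonomous unpublished manuscript*

An ergodic diffusion in $\mathbb R^d$ is observed up to time $T$. Its drift is the sum of an unknown linear map and an unknown function, of unknown smoothness $\beta\ge2$, of $k$ unknown linear forms. We construct an estimator that runs in polynomial time and attains the minimax rate $d^2/T+T^{-2\beta/(2\beta+k)}$ up to logarithms, with the exact constant when the first term dominates by a power of $T$. It works as soon as $T$ exceeds $d^2$ by a logarithmic factor, while no estimator is consistent if $T=O(d^2)$. Neither monotonicity nor reversibility is assumed. For the corresponding regression problem with independent data, statistical query algorithms may need a sample size equal to an arbitrarily high power of $d$. The proof rests on an identity that expresses the mean square gradient of the drift through moments of order at most four of the increments.

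## 1. Introduction.

1.1. *The problem.* Let $X$ be a stationary solution of

$$dX_t=S(X_t)\,dt+dW_t,\qquad 0\le t\le T,\tag{1}$$

where $W$ is a standard Brownian motion in $\mathbb R^d$. We wish to estimate $S$ from the path. For $d=1$, Dalalyan [7] gave a computable procedure that adapts to the smoothness of $S$ and attains the exact minimax constant. We ask how much of this survives when $d$ is as large as a power of $T$.

Smoothness alone is then of no use, so we assume that the nonlinear part of the drift has low rank:

$$S(x)=Ax+B\,g(U^\top x).\tag{2}$$

The $d\times d$ matrix $A$, the $d\times m$ matrix $B$, the $d\times k$ matrix $U$ and the link $g:\mathbb R^k\to\mathbb R^m$ are all unknown. The integers $k$ and $m$ are bounded. The model includes Ornstein–Uhlenbeck processes, multi-index drifts and the Lur'e systems of control theory. With $\mu$ the invariant law, the risk is

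$$R_T(\hat S,S)=\mathbf E\|\hat S-S\|_\mu^2,\qquad \|h\|_\mu^2=\int|h|^2\,d\mu .$$

The difficulty is to find $B$ and $U$, since exhaustive search takes a time exponential in $d$. We show that no such search is needed. Our estimator has three properties:

– It runs in polynomial time, with an exponent that does not depend on the link.

– It adapts to $k$, $m$ and the smoothness. It is rate-optimal up to logarithms, in essentially every dimension in which consistency is possible.

– In high dimension its risk is $(1+o(1))d^2/T$, the exact minimax value. The unknown nonlinearity then costs nothing to first order.

1.2. *Adaptive estimation.* In regression, an index space is classically recovered from the mean outer product of the gradient [8, 16]. When the dimension grows and the design is independent, there is a computational obstacle. Damian, Pillaud-Vivien, Lee and Bruna [9] show that, for every $p$, there is a smooth bounded link for which efficient statistical query algorithms and low-degree tests need of order $d^{p/2}$ Gaussian observations. Order $d$ observations suffice statistically. A similar obstacle arises for a density with a hidden non-Gaussian direction [11].

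On discrete spaces, dynamics can remove obstacles of this kind. This is known for Boolean functions seen along a random walk [3, 6] and for Markov random fields seen through Glauber dynamics [14]. We owe the general idea to these works. Their methods use updates of single coordinates. In (1) all coordinates move at once, the relevant directions are arbitrary, and no value of the unknown function is observed.

1.3. *Estimation for diffusions.* In fixed dimension, sharp adaptation was extended to multivariate diffusions by Strauch [22], and sup-norm adaptation was obtained in [1]. Oga and Koike [20] obtain minimax rates for compositional drifts, also in fixed dimension, by minimizing a nonconvex criterion over neural networks. In growing dimension, the results we know concern linear drifts [10, 13], parametric drifts [4], or discrete-time systems with a known monotone link [12]. We know of no earlier polynomial-time guarantee for (2) with a general unknown link.

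Our identity is related to the reciprocal characteristics of a diffusion, which govern the short-time behavior of its bridges [17, 21]. The use of the curl of the drift, and of integration by parts on path space, comes from that theory.

Section 2 describes the estimator and Section 3 states the results. Section 4 contains comments, and Section 5 the proofs.

## 2. Construction of the adaptive estimator.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms, and $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Inside an expectation, a function with no argument is evaluated at $X_0$.

2.1. *A statistic of degree four.* Put $\Gamma=\mathbf E[X_0X_0^\top]$. The best linear approximation of $S$ has matrix

$$\bar A=\mathbf E[S(X_0)X_0^\top]\Gamma^{-1}=A+BD,\qquad D=\mathbf E[g(U^\top X_0)X_0^\top]\Gamma^{-1}.$$

The remainder and its Jacobian are

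$$\theta(x)=S(x)-\bar Ax=B\{g(U^\top x)-Dx\},\qquad J(x)=B\{\nabla g(U^\top x)U^\top-D\}.$$

Define $Y$ by $dY_t=dX_t-\bar AX_t\,dt=\theta(X_t)\,dt+dW_t$.

Starting at time $0$, take four consecutive intervals of lengths $\delta,\delta,\delta^3,\delta^3$. Let $y_j$ be the increment of $Y$ over the $j$th interval, divided by the length of that interval. Write $a\wedge b=ab^\top-ba^\top$, and let $Z$ be the symmetric part of

$$2y_3\Big(\frac{y_1-y_2}{\delta}-\bar A^\top y_2\Big)^{\!\top}+(y_4\wedge y_3)^\top(y_2\wedge y_1).\tag{3}$$

Proposition 1 below shows that, for small $\delta$ and uniformly in $d$, the mean of $Z$ is close to

$$H=\mathbf E[J^\top J]-\mathbf E[\theta\theta^\top]\bar A-\bar A^\top\mathbf E[\theta\theta^\top].$$

The solution of the Lyapunov equation $\bar A^\top G+G\bar A=-H$ is

$$G=\mathbf E[\theta\theta^\top]+\int_0^\infty e^{t\bar A^\top}\mathbf E[J^\top J]\,e^{t\bar A}\,dt.\tag{4}$$

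Both terms are nonnegative, so no relevant direction can be lost through cancellation. The trace of $G$ is bounded, so a bounded number of its eigenvectors locate these directions roughly.

2.2. *Refinement of the subspace.* For $\varepsilon>0$, put

$$\Delta=Y_\varepsilon-Y_0,\qquad \Psi=\Delta\Big(\int_0^\varepsilon(I-t\bar A^\top)\,dY_t\Big)^{\!\top}-\varepsilon I+\frac{\varepsilon^2}{2}\bar A.$$

Let $P$ be an orthogonal projection of rank $r_0$. In its range, divide the cube $[-r_0/\varepsilon,r_0/\varepsilon]^{r_0}$ into cubes of diameter at most $\varepsilon$, and take the complement as one further cell. Let $\phi_j(x)$ indicate that $Px$ lies in the $j$th cell, and set $b_j=\mathbf E[\phi_j(X_0)\Delta]$. Let $M$ be the matrix with $d$ columns obtained by stacking, over all $j$, the blocks

$$\mathbf E[\phi_j(X_0)\Psi],\qquad b_j^\top,\qquad b_j^\top\bar A.$$

This matrix has exactly low rank. If $P$ is roughly correct, its row space contains the columns of $B$ and $U$.

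2.3. *Brief description of the procedure.* The procedure uses a bound $K$ on $k$ and $m$, a bound $L$ on the smoothness, and a small constant $\varepsilon$. Put

$$\ell=\log T,\qquad q=\lceil\ell^2\rceil,\qquad n=\lfloor T/(4q)\rfloor,\qquad\delta=\varepsilon^6.$$

Divide the $4n$ path segments on $[iq,iq+1]$, $0\le i<4n$, into four samples of size $n$, and shift each segment to $[0,1]$. Step $j\le4$ uses the $j$th sample, and $\langle\cdot\rangle$ denotes the average over that sample. From Step 2 on, a hat on $Y,y_j,Z,b_j,M$ means that $\bar A$ is replaced by $\hat A$ and expectations by averages.

*Step 1.* Compute $\hat A=\langle\int_0^1dX_tX_t^\top\rangle\hat\Gamma^{-1}$, where $\hat\Gamma=\langle\int_0^1X_tX_t^\top dt\rangle$.

*Step 2.* Solve $\hat A^\top\hat G+\hat G\hat A=-\langle\hat Z\rangle$. Let $P$ project onto the $r_0=\min(d,\lceil\varepsilon^{-3}\rceil)$ leading eigenvectors of $\hat G$.

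*Step 3.* Let the columns of $V$ be the $r=\min(d,4K)$ leading right singular vectors of $\hat M$.

*Step 4.* A *model* consists of an integer $k'\le K$, a $k'\times r$ matrix $\Lambda$ with entries in $[-1,1]\cap T^{-1}\mathbb Z$, and a dyadic $h\in[1/T,1]$. Its members are the functions

$$s(x)=V\{\pi(\Lambda V^\top x)+D'V^\top x\}.$$

Here $D'$ is an $r\times r$ matrix. The map $\pi$ is a polynomial of degree at most $L$ on each cube of a grid of side $h$ covering $[-\ell,\ell]^{k'}$, and is zero elsewhere. Each polynomial is expanded about the center of its cube. All coefficients, including the entries of $D'$, lie in $[-\ell,\ell]$, and $N$ denotes their number. Let $\hat\theta$ minimize, to within $1/T$ and over all models, the penalized contrast (cf. [5])

$$\gamma_n(s)+\frac{\ell^6N}{n},\qquad\gamma_n(s)=\Big\langle\int_0^1|s(X_t)|^2dt-2\int_0^1s(X_t)\cdot d\hat Y_t\Big\rangle .$$

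*Step 5.* Compute $\tilde A=(\int_0^TdX_tX_t^\top)(\int_0^TX_tX_t^\top dt)^{-1}$ from the whole path, and replace it by $0$ if $\|\tilde A\|>\ell$. The estimator is

$$\tilde S_T(x)=\tilde Ax+\hat\theta(x).$$

If one of the linear systems is singular, the output is $0$.

To measure running time, we count arithmetic on real numbers, and treat the integral of a given function along a segment as available. Each model in Step 4 gives a convex quadratic program. The number of models and their sizes are polynomial in $T$, with exponents depending only on $K$. The other steps are linear algebra.

## 3. Assumptions and main results.

Fix $K\ge1$ and $L\ge2$. For $k\le K$ and $2\le\beta\le L$, let $\Sigma_d(k,\beta)$ be the set of drifts (2), with any $m\le K$, that satisfy the following conditions.

C1. The matrices $B$ and $U$ have orthonormal columns, $\|A\|\le L$, and $x^\top Ax\le-|x|^2/L$ for all $x$.

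C2. The components of $g$ and their partial derivatives up to order $\lfloor\beta\rfloor$ are continuous and bounded by $L$. If $\beta$ is not an integer, those of order $\lfloor\beta\rfloor$ are Hölder with exponent $\beta-\lfloor\beta\rfloor$ and constant $L$.

C3. For all unit vectors $w\in\mathbb R^k$ and $w'\in\mathbb R^m$, each of the maps $z\mapsto\nabla g(z)w$ and $z\mapsto\nabla g(z)^\top w'$ has oscillation at least $1/L$ on the ball $\{|z|\le L\}$.

Only the linear part is required to be dissipative, so the full drift may have several stable equilibria. Condition C3 says that $k$ and $m$ are not overstated. It holds for some $L$ unless $g$ ignores an input direction or is constant in an output direction.

THEOREM 1. *There are $c=c(K)$, $\varepsilon=\varepsilon(K,L)$ and $T_0=T_0(K,L)$ with the following property. If $T\ge T_0$ and $T\ge d^2(\log T)^c$, then $\tilde S_T$ is computable in time $T^c$. Moreover, for all $k\le K$ and $\beta\in[2,L]$,*

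$$\sup_{S\in\Sigma_d(k,\beta)}R_T(\tilde S_T,S)^{1/2}\le\frac d{\sqrt T}+(\log T)^c\Big(\sqrt{\frac dT}+T^{-\beta/(2\beta+k)}\Big).$$

Let $\mathcal R_T$ denote the minimax risk over $\Sigma_d(k,\beta)$, with no restriction on computation.

THEOREM 2. *Let $L\ge4K$ and $d\ge2K$. There is $c_0=c_0(K,L)>0$ such that, for $T\ge T_0(K,L)$,*

$$\mathcal R_T\ge c_0\Big(\frac{d^2}{T+d^2}+T^{-2\beta/(2\beta+k)}\Big).$$

*If $d\to\infty$ and $T/d^2\to\infty$, then $\mathcal R_T\ge(1-o(1))\,d^2/T$.*

*Consequence.* Under these conditions, $\tilde S_T$ is adaptive minimax up to logarithms. If $d=\lfloor T^a\rfloor$ with $k/(4\beta+2k)<a<1/2$, it is sharp adaptive:

$$\sup_{S\in\Sigma_d(k,\beta)}R_T(\tilde S_T,S)\sim\mathcal R_T\sim\frac{d^2}T .$$

Consistency does not require C3.

THEOREM 3. *For every $\kappa>0$ there is an estimator $\check S_T$ with the following property. If $T\ge T_0(K,L,\kappa)$ and $T\ge d^2(\log T)^c$, then $\check S_T$ is computable in time $T^c$, and $R_T(\check S_T,S)\le\kappa$ for every drift satisfying C1 and C2. The exponent $c$ depends only on $K$.*

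## 4. Remarks and extensions.

4.1. *Why the order of the observations matters.* The estimator in [7] uses the path only through its occupation measure, by way of $S=\frac12\nabla\log f$, where $f$ is the invariant density. Consider

$$f(x)\propto e^{-|x|^2}\{1+h(u\cdot x)\},$$

where $u$ is a unit vector and $h\neq0$ is small, smooth, compactly supported and orthogonal to the polynomials of degree at most $p$ for the Gaussian weight. The drift $\frac12\nabla\log f$ satisfies C1–C3 for some $L$. Yet the first $p$ moments of $f$ are Gaussian, and this is the situation of the statistical query lower bounds in [11]. In Theorem 1, $p$ affects only the constants.

4.2. *A fourth moment theorem.* No finite number of moments characterizes the Gaussian law. For diffusions, four are enough.

COROLLARY. *Let $X$ be a stationary solution of (1) with finite moments, where $S$ is any $C^2$ vector field with bounded first and second derivatives. Let $A_0$ have all its eigenvalues in the open left half-plane. Suppose that the mixed moments of $X$ of order at most four, at arbitrary times, equal those of the stationary solution with drift $A_0x$. Then $S(x)=A_0x$.*

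PROOF. Define $\theta,J,Z,H,G$ with $A_0$ in place of $\bar A$. The proof of Proposition 1 applies with $[\cdot]=|\cdot|$ and constants depending on $S$ and $d$. Hence $\mathbf EZ\to H$ as $\delta\to0$. The mean of $Z$ depends only on moments of order at most four, and it is zero for the linear drift. So $H=0$ and $G=0$. By (4), $\theta=0$ on the support of $\mu$, which is $\mathbb R^d$. □

4.3. *The role of stationarity.* A short piece of path carries no unbiased information on $\nabla S$ alone. For instance, the diffusion with drift $\tanh x$ started at $0$ is a mixture of Brownian motions with constant drifts $\pm1$. A product of two successive increments estimates $J+\theta\theta^\top$, and antisymmetrization isolates the curl $J-J^\top$. The rest of $J$ is recovered from the first term of (3), and this step uses stationarity.

4.4. *What is not proved.* The nonparametric term is obtained only up to logarithms, so we do not recover Pinsker's constant when that term dominates. We also do not treat discrete observations or a state-dependent diffusion matrix.

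## 5. Proofs.

Constants $C$ depend only on $K$ and $L$. A subscript indicates any further dependence. We write $\mathbf E_x$ for expectation given $X_0=x$, and $\mathcal L$ for the generator. The lemmas are proved in Section 5.4.

5.1. *An auxiliary result.* We first collect bounds that are uniform in the dimension.

LEMMA 1. *Assume C1 and C2.*

(a) *The invariant law exists and is unique. The coefficient of absolute regularity of $X$ at lag $t$ is at most $C\sqrt d\,e^{-t/C}$.*

(b) *For unit $u$ and $p\ge2$, $\|\sup_{t\le1}|u\cdot X_t|\|_p\le C\sqrt p$. Moreover, $\|\Gamma\|,\|\Gamma^{-1}\|,\|D\|\le C$ and $\|e^{t\bar A}\|\le Ce^{-t/C}$.*

(c) *For $|z|\le R$ and $a>0$, $\mathbf P(|U^\top X_0-z|\le a)\ge1/C_{R,a}$.*

(d) *If C3 also holds, then for all $v$,*

$$|U^\top v|+|Dv|\le C\,\mathbf E|Jv|,\qquad|B^\top v|\le C\,\mathbf E|v\cdot\theta|.$$

Let $\Pi$ be the orthogonal projection onto the span of the columns of $B$, $U$ and $D^\top$. Its rank is at most $3K$. Define the seminorm

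$$[z]=\sum_{j\ge0}(2\|\bar A\|)^{-j}\,|\Pi\bar A^jz|.$$

Then $|\Pi z|\le[z]\le2|z|$ and $[\bar Az]\le C[z]$. If a random vector $\xi$ satisfies $\|u\cdot\xi\|_p\le a$ for all unit $u$, then $\|[\xi]\|_p\le Ca$. Thus $X$ and $W$ have dimension-free moments in this seminorm. The formulas for $\theta$ and $J$ give

$$|z\cdot\theta(x)|\le C[z](1+[x]),\qquad|z\cdot J(x)u|\le C[z][u],\qquad|z\cdot(J(x)-J(x'))u|\le C[z][u][x-x'].\tag{5}$$

They also give $\|\mathcal L(v\cdot\theta)\|_p\le C_p|B^\top v|$.

Let $\Phi_{s,t}$ be the derivative of the stochastic flow, so that $\partial_t\Phi_{s,t}=(\bar A+J(X_t))\Phi_{s,t}$ and $\Phi_{s,s}=I$. By (5) and Gronwall's lemma, for $s\le t\le1$,

$$(\mathbf E_x[X_t-x]^p)^{1/p}\le C_p\sqrt t\,(1+[x]),\qquad[\Phi_{s,t}u-u]\le C(t-s)[u].\tag{6}$$

For a bounded adapted process $h$ and a $C^1$ function $f$ with bounded gradient, Gaussian integration by parts [19] gives

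$$\mathbf E_x\Big[f(X_t)\int_0^th_s\cdot dW_s\Big]=\mathbf E_x\Big[\nabla f(X_t)\cdot\int_0^t\Phi_{s,t}h_s\,ds\Big].\tag{7}$$

PROPOSITION 1. *Under C1 and C2, $\|\mathbf EZ-H\|\le C\sqrt\delta$ for $\delta\le1/4$.*

PROOF. Both matrices are symmetric, so it suffices to compare their quadratic forms at a unit vector $v$. Put $\gamma=v\cdot\theta$ and $F=J-J^\top$, so that $\nabla\gamma=J^\top v$. We say that a random variable is *of order $a$* if each of its $L^p$ norms is at most $C_pa$.

*First step: the quadratic term.* By Itô's formula, the conditional mean of $v\cdot y_3$ at time $2\delta$ differs from $\gamma(X_{2\delta})$ by a variable of order $\delta^3$. The factor that multiplies it in (3) is of order $\delta^{-3/2}$. We may therefore replace $v\cdot y_3$ by $\gamma(X_{2\delta})$, at a cost $O(\delta^{3/2})$.

By (7), for $0\le a<b\le2\delta$,

$$\mathbf E[\gamma(X_{2\delta})\,u\cdot(Y_b-Y_a)]=\int_a^b\chi_u(s)\,ds,$$

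where

$$\chi_u(s)=\mathbf E[\nabla\gamma(X_{2\delta})\cdot\Phi_{s,2\delta}u]+\mathbf E[\gamma(X_{2\delta})\,u\cdot\theta(X_s)].$$

By (5) and (6), the seminorm of $\Phi_{s,2\delta}v-v-(2\delta-s)(\bar A+J(X_{2\delta}))v$ is of order $\delta^{3/2}$. Stationarity and Itô's formula give

$$\mathbf E[\gamma(X_{2\delta})\gamma(X_s)]=\mathbf E\gamma^2-\tfrac12\mathbf E\big(\gamma(X_{2\delta})-\gamma(X_s)\big)^2=\mathbf E\gamma^2-\tfrac12(2\delta-s)\,\mathbf E|J^\top v|^2+O(\delta^{3/2}).$$

Hence

$$\chi_v(s)=\text{const}+(2\delta-s)\,\mathbf E\big[J^\top v\cdot(\bar A+J)v-\tfrac12|J^\top v|^2\big]+O(\delta^{3/2}),$$

$$\chi_{\bar Av}(s)=\mathbf E[J^\top v\cdot\bar Av+\gamma\,\theta\cdot\bar Av]+O(\sqrt\delta).$$

The functional $\delta^{-2}(\int_0^\delta-\int_\delta^{2\delta})$ sends constants to $0$ and $2\delta-s$ to $1$. So the first term of (3) contributes

$$\mathbf E\big[2J^\top v\cdot Jv-|J^\top v|^2-2\gamma\,\theta\cdot\bar Av\big]+O(\sqrt\delta).\tag{8}$$

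*Second step: one area.* Let $y'$ and $y''$ be the normalized increments of $Y$ on $[0,\rho]$ and $[\rho,2\rho]$. The Brownian part of $y''$ is independent of $y'$. Thus (7) gives, for fixed $z$ and $u$,

$$\mathbf E_x[(z\cdot y'')(u\cdot y')]=\frac1{\rho^2}\int_\rho^{2\rho}\!\!\int_0^\rho\mathbf E_x\big[z\cdot J(X_t)\Phi_{s,t}u+(z\cdot\theta(X_t))(u\cdot\theta(X_s))\big]\,ds\,dt .$$

By (5) and (6), this equals $z\cdot\{J(x)+\theta(x)\theta(x)^\top\}u$ up to $C\sqrt\rho\,(1+[x])^2[z][u]$. Antisymmetrizing, we get

$$\big|z\cdot\{\mathbf E_x[y''\wedge y']-F(x)\}u\big|\le C\sqrt\rho\,(1+[x])^2[z][u].\tag{9}$$

*Third step: the product of two areas.* Put $z=(y_2\wedge y_1)v$, so that $[z]$ is of order $1/\delta$. Conditioning at time $2\delta$ and using (9) with $\rho=\delta^3$, we obtain

$$\mathbf E[z\cdot(y_4\wedge y_3)v]=\mathbf E[z\cdot F(X_{2\delta})v]+O(\sqrt\delta).$$

We now replace $X_{2\delta}$ by $X_0$. Let $w_1,w_2$ be the Brownian parts of $y_1,y_2$, and set

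$$\tilde X=X_0+2\delta S(X_0)+\delta(w_1+w_2),\qquad\tilde z=\{(w_2+\theta(X_0))\wedge(w_1+\theta(X_0))\}v.$$

The variables $[X_{2\delta}-\tilde X]$, $[\tilde X-X_0]$ and $[z-\tilde z]$ are of orders $\delta^{3/2}$, $\delta^{1/2}$ and $1$, respectively. By (5),

$$\mathbf E[z\cdot(F(X_{2\delta})-F(X_0))v]=\mathbf E[\tilde z\cdot(F(\tilde X)-F(X_0))v]+O(\sqrt\delta).$$

The expectation on the right is zero, because exchanging $w_1$ and $w_2$ preserves $\tilde X$ and changes the sign of $\tilde z$. Finally, (9) with $\rho=\delta$ gives $\mathbf E[z\cdot F(X_0)v]=\mathbf E|Fv|^2+O(\sqrt\delta)$.

So the second term of (3) contributes $\mathbf E|Jv-J^\top v|^2+O(\sqrt\delta)$. Adding (8) leaves

$$\mathbf E\big[|Jv|^2-2\gamma\,\theta\cdot\bar Av\big]+O(\sqrt\delta)=v^\top Hv+O(\sqrt\delta).\qquad\square$$

5.2. *Proof of Theorem 1.* The running time was discussed in Section 2.3. For the risk, we may take $T$ to be an integer. Put $\eta=\sqrt{d/T}$.

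By Lemma 1(a) and Berbee's coupling lemma [2], the joint law of unit segments whose starting times are spaced by $q$ is within $T^{-10}$ of the product law in total variation. We therefore treat these segments as independent, and condition at each step on the earlier samples.

We write $a\lesssim b$ if, for $T\ge T_0$, the bound $a\le\ell^{c'}b$ holds outside an event of probability $O(T^{-3})$, with $c'$ depending only on $K$. Constants depending on $\varepsilon$ are absorbed by the logarithm. We take $c$ so large that $\ell^{c'}d/\sqrt T\to0$ for all the exponents $c'$ that occur.

LEMMA 2. *Let $\zeta_1,\dots,\zeta_n$ be independent copies of a matrix $\zeta$ of size at most $d\times d$. Suppose that $\|\mathbf E\zeta\zeta^\top\|$ and $\|\mathbf E\zeta^\top\zeta\|$ are at most $\sigma^2$, and that $\big\|\,\|\zeta\|\,\big\|_p\le bp^2$ for all $p\ge2$. Then, with probability at least $1-T^{-8}$,*

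$$\|\langle\zeta\rangle-\mathbf E\zeta\|\le C\big(\sigma\sqrt{\ell/n}+b\ell^3/n\big).$$

Call a matrix $\zeta$ *regular* if $\|u^\top\zeta u'\|_p\le C_\varepsilon p$ for all unit $u,u'$ and all $p\ge2$. We can then take $\sigma^2$ and $b$ of order $d$. So Lemma 2, applied to $\zeta$ and to $u^\top\zeta u'$, gives

$$\|\langle\zeta\rangle-\mathbf E\zeta\|\lesssim\eta,\qquad|u^\top(\langle\zeta\rangle-\mathbf E\zeta)u'|\lesssim T^{-1/2}\quad\text{for each fixed unit }u,u'.\tag{10}$$

Call a vector $\xi$ *regular* if $\|u\cdot\xi\|_p\le C_\varepsilon\sqrt p$ for all unit $u$. Integrals of bounded deterministic weights against $dY_t$ or $X_t\,dt$ are regular. For regular $\xi,\xi'$ we have $\max_i|\xi_i|\lesssim\sqrt d$. By (10) and the Cauchy–Schwarz inequality, for arbitrary scalars $s_i$,

$$\|\langle s\,\xi\xi'^\top\rangle\|\le\max_i|s_i|\,\|\langle\xi\xi^\top\rangle\|^{1/2}\|\langle\xi'\xi'^\top\rangle\|^{1/2}\lesssim\max_i|s_i|.\tag{11}$$

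*Step 1.* We have $\hat A-\bar A=\Xi\hat\Gamma^{-1}$, where $\Xi=\langle\int_0^1dY_tX_t^\top\rangle$. The summands of $\Xi$ are regular by the Burkholder inequality, and they are centered by the definition of $\bar A$. The summands of $\hat\Gamma$ are also regular. Hence

$$\|\hat A-\bar A-\Xi\Gamma^{-1}\|\lesssim\eta^2\le T^{-1/2}.$$

By (10), it follows that

$$\|\hat A-\bar A\|\lesssim\eta,\qquad|u^\top(\hat A-\bar A)u'|\lesssim\frac{|u||u'|}{\sqrt T}.\tag{12}$$

The second bound holds simultaneously for any $O(T)$ pairs $u,u'$ that are independent of the first sample.

*Step 2.* The quartic part of $Z$ is a sum of terms $y_a(y_b\cdot y_{b'})y_{a'}^\top$ with $b\ne b'$. The Brownian parts of $y_b$ and $y_{b'}$ are independent, and their drift parts have $L^p$ norms at most $C\sqrt p$. So $\|y_b\cdot y_{b'}\|_p\le C_\varepsilon p\sqrt d$. Lemma 2 then applies to $Z$ with $\sigma=C_\varepsilon d$ and with $C_\varepsilon d^{3/2}$ as the moment bound. It gives

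$$\|\langle Z\rangle-\mathbf EZ\|\lesssim d/\sqrt T.$$

Next, $\hat y_j=y_j+(\bar A-\hat A)x_j$, where $x_j$ is the average of $X$ over the $j$th interval and is regular. By (12), uniformly over the sample,

$$|\hat y_b\cdot\hat y_{b'}-y_b\cdot y_{b'}|\lesssim\frac d{\sqrt T}+d\eta^2\lesssim\frac d{\sqrt T},\qquad|y_b\cdot y_{b'}|\lesssim\sqrt d .$$

Expanding the outer factors and using (11), we get

$$\|\langle\hat Z-Z\rangle\|\lesssim\frac d{\sqrt T}+\eta\sqrt d\lesssim\frac d{\sqrt T}.$$

By Proposition 1, $\|\langle\hat Z\rangle-H\|\le C\varepsilon^3$ for large $T$.

By Lemma 1(b), the map $G\mapsto\bar A^\top G+G\bar A$ has an inverse of norm at most $C$. By (12), the same holds with $\hat A$, and $\|\hat G-G\|\le C\varepsilon^3$.

Formula (4) shows that $G\succeq0$ and $\operatorname{tr}G\le C$. So the eigenvalues of $G$ beyond the first $r_0$ are at most $C\varepsilon^3$. By Weyl's inequality, $v^\top Gv\le C\varepsilon^3$ for every unit $v\in\ker P$. By (4) again, there is $t\le\varepsilon$ with $\mathbf E|Je^{t\bar A}v|^2\le C\varepsilon^2$. Since $|e^{t\bar A}v-v|\le C\varepsilon$, we conclude that

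$$\mathbf E|Jv|\le C\varepsilon\qquad\text{for all unit }v\in\ker P.\tag{13}$$

Condition C3 has not been used so far.

*Step 3.* Put

$$\nu_1(v)=|U^\top v|+|Dv|,\qquad\nu_2(v)=|B^\top v|+|B^\top\bar Av|.$$

LEMMA 3. *Assume C1–C3 and (13). If $\varepsilon=\varepsilon(K,L)$ is small enough, then $M$ has rank at most $4K$, and $\nu_1(v)+\nu_2(v)\le C_\varepsilon|Mv|$ for all $v$.*

Fix such an $\varepsilon$. The number of cells is bounded, and the summands defining the blocks of $M$ are regular. By (10)–(12), $\|\hat M-M\|\lesssim\eta$.

Let $v$ be a unit vector orthogonal to the columns of $V$. Since $M$ has rank at most $r$, we have $|\hat Mv|\le\|\hat M-M\|$, and so $|Mv|\le2\|\hat M-M\|$. Lemma 3 yields

$$\|(I-VV^\top)B\|+\|(I-VV^\top)U\|+\|(I-VV^\top)D^\top\|\lesssim\eta.\tag{14}$$

*Step 4.* Put $\vartheta(x)=VV^\top(S(x)-\hat Ax)$. Since $V$ has at most $4K$ columns, (12) and (14) give $\|\vartheta-\theta\|_\mu\lesssim\eta$.

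LEMMA 4. *Suppose that $\|\hat A\|\le C$. With conditional probability $1-O(T^{-3})$,*

$$\|\hat\theta-\vartheta\|_\mu^2\le C\inf\big\{\|s-\vartheta\|_\mu^2+\ell^6N/n\big\},$$

*where the infimum runs over all models and all their members $s$.*

Take $k'=k$ and $h\asymp T^{-1/(2\beta+k)}$. Let $\Lambda$ be the rounding of $U^\top V$, and let $D'=-V^\top BDV$. Let $\pi$ be the piecewise Taylor approximation of $V^\top Bg$. The coefficients are bounded by $C$, so this defines a member $s$ for large $T$.

The vector $\Lambda V^\top X_0$ leaves $[-\ell,\ell]^k$ with probability at most $Ce^{-\ell^2/C}$. Hence (14) gives $\|s-\theta\|_\mu\lesssim\eta+h^\beta$. Since $N\le C(\ell/h)^k$, Lemma 4 implies

$$\|\hat\theta-\theta\|_\mu\lesssim\eta+T^{-\beta/(2\beta+k)}.\tag{15}$$

*Step 5.* Divide the $T$ unit segments of the path into $q$ classes, according to their starting time modulo $q$. Apply (10) to each class. With $\tilde\Gamma=T^{-1}\int_0^TX_tX_t^\top dt$, we obtain

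$$\|\tilde\Gamma-\Gamma\|+\Big\|\frac1T\int_0^TdY_tX_t^\top\Big\|+\Big\|\frac1T\int_0^T\theta(X_t)X_t^\top dt\Big\|\lesssim\eta .$$

In particular, $\tilde A$ is not truncated. The last matrix has rank at most $K$, so its Frobenius norm obeys the same bound. As $\tilde A-\bar A=(T^{-1}\int_0^TdY_tX_t^\top)\tilde\Gamma^{-1}$, we get

$$\|(\tilde A-\bar A)\Gamma^{1/2}\|_F\le(1+\ell^{c'}\eta)\,Q+\ell^{c'}\eta,\qquad Q=\Big\|\frac1T\int_0^TdW_tX_t^\top\Gamma^{-1/2}\Big\|_F .$$

The Itô isometry gives $\mathbf EQ^2=d^2/T$, which is at most $1$. Moreover,

$$\|\tilde S_T-S\|_\mu\le\|(\tilde A-\bar A)\Gamma^{1/2}\|_F+\|\hat\theta-\theta\|_\mu .$$

On the exceptional event, whose probability is $O(T^{-3})$, the squared loss is at most $C\ell^2d$. Minkowski's inequality and (15) complete the proof. □

5.3. *Proofs of Theorems 2 and 3.*

PROOF OF THEOREM 2. Take $m=k$, and let the columns of $B=U$ be the first $k$ coordinate vectors. Put $g_0(z)=(\sin z_1,\dots,\sin z_k)$. Comparing $\nabla g_0$ at $0$ and at $(\pi,\dots,\pi)$ shows that C3 holds.

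*The linear part.* Let $g=g_0$ and $A=-I+\Theta$, where $\Theta$ acts on the last $d'=d-k$ coordinates. Fix a small $\alpha>0$ and put $a=\alpha/d$. Give the entries of $\Theta$ independent priors with density $a^{-1}\cos^2(\pi t/(2a))$ on $[-a,a]$. Then $\|\Theta\|\le\alpha$.

The last $d'$ coordinates form an Ornstein–Uhlenbeck process, independent of the other coordinates. Its covariance $\Gamma_\Theta$ satisfies $\|\Gamma_\Theta-I/2\|\le C\alpha$. Write the loss as an average over an independent draw from $\mu$, and let $x\sim\mathcal N(0,\Gamma_\Theta)$ be its last $d'$ coordinates. The first $k$ coordinates of the path and of this draw act only as external randomization.

We follow the proof of the van Trees inequality [15]. Let $\Theta_i$ be the $i$th row of $\Theta$, and let $\psi_i$ be the resulting estimate of $\Theta_i\cdot x$. Let $s_i$ be the gradient in $\Theta_i$ of the joint log-density of $\Theta$, the path and $x$. Integration by parts in $\Theta_i$ gives

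$$\mathbf E[(\psi_i-\Theta_i\cdot x)\,x\cdot s_i]=\mathbf E|x|^2\ge(1-C\alpha)\,d'/2.$$

We bound $\|x\cdot s_i\|_2$ term by term.

– The Girsanov term contributes at most $(T\,\mathbf E\operatorname{tr}\Gamma_\Theta^2)^{1/2}\le(1+C\alpha)\sqrt{Td'}/2$.

– The prior contributes at most $C\sqrt d/a$.

– The Gaussian densities of $X_0$ and $x$ contribute at most $Cd$. Indeed, the Lyapunov equation gives $\|\partial\Gamma_\Theta/\partial\Theta_{ij}\|_F\le C$, so each coordinate of their scores has a bounded fourth moment.

Apply the Cauchy–Schwarz inequality and sum over $i$. This gives

$$\mathcal R_T\ge(1-C\alpha)\,\frac{d'^2}{(\sqrt T+Cd/\alpha)^2}.$$

Fixing $\alpha$ gives the first term of the theorem. Letting $\alpha\to0$ after the other limits gives the exact constant.

*The nonlinear part.* Let $A=-I$ and $h=T^{-1/(2\beta+k)}$. Take $g_\omega=g_0+\nabla G_\omega$, where

$$G_\omega(z)=\alpha h^{\beta+1}\sum_j\omega_j\,\varphi\Big(\frac{z-z_j}h\Big),\qquad\omega_j\in\{0,1\}.$$

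The sum contains of order $h^{-k}$ smooth bumps with disjoint supports in $(0,1)^k$. For small $\alpha$ these drifts lie in $\Sigma_d(k,\beta)$.

The invariant densities are proportional to $\exp(-|x|^2-2\sum_{i\le k}\cos x_i+2G_\omega)$. Any two are therefore within a factor $2$ of each other. The squared distance between two drifts is of order $\alpha^2h^{2\beta+k}$ times the Hamming distance of their indices. The Kullback–Leibler divergences of the path laws are at most $C\alpha^2h^{-k}+\log2$. The Varshamov–Gilbert bound and Fano's lemma [24, Chapter 2] give $\mathcal R_T\ge h^{2\beta}/C$. □

PROOF OF THEOREM 3. Carry out Steps 1 and 2. From the third sample, compute $\hat b_j$ and $\hat\mu_j=\langle\phi_j(X_0)\rangle$, and set

$$\check S_T(x)=\hat Ax+\sum_j\frac{\phi_j(x)\,\hat b_j}{\varepsilon(\hat\mu_j+1/\ell)}.$$

Replace it by $0$ if $\|\hat A\|$ or some $|\hat b_j|$ exceeds $\ell$. The exceptional events then make a negligible contribution to the risk.

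By (12), $\|(\hat A-\bar A)\Gamma^{1/2}\|_F\lesssim d/\sqrt T$. Put $\mu_j=\mathbf E\phi_j$. We have $|\hat b_j-b_j|+|\hat\mu_j-\mu_j|\lesssim\eta$, and Hölder's inequality gives $|b_j|\le C\varepsilon\mu_j^{3/4}$. So, for fixed $\varepsilon$, the sum above is within $o(1)$ of $\sum_j\phi_jb_j/(\varepsilon\mu_j)$ in $L^2(\mu)$.

By (6), this last function is within $C\sqrt\varepsilon$ of the conditional mean of $\theta$ given the cell. By (17) below, that conditional mean is within $\|\theta(X_0)-\theta(PX_0)\|_2+C\varepsilon$ of $\theta$. It remains to show that this norm tends to zero with $\varepsilon$, uniformly over the class.

The matrix $J(x)$ is a Lipschitz function of $U^\top x$. Hence (13) and Lemma 1(c) show that, for each $R$,

$$\omega_R(\varepsilon)=\sup\{|J(x)v|:\ |U^\top x|\le R,\ v\in\ker P,\ |v|=1\}$$

tends to zero uniformly as $\varepsilon\to0$. Let $\Pi'$ project onto the span of the columns of $(I-P)U$ and $(I-P)D^\top$. If $|U^\top x|$ and $|U^\top Px|$ are at most $R$, then

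$$|\theta(x)-\theta(Px)|\le\omega_R(\varepsilon)\,|\Pi'x|.$$

The remaining $x$ have $\mu$-measure at most $C/R^2$, and the difference has a bounded fourth moment. So the norm in question is at most $C\omega_R(\varepsilon)+C/\sqrt R$. Choose $R$, then $\varepsilon$, then $T_0$. □

5.4. *Proofs of technical lemmas.*

PROOF OF LEMMA 1. (a) An invariant law exists because the drift is dissipative outside a ball. Couple two solutions by reflection [18]. Until they meet, their distance $\rho_t$ satisfies

$$d\rho_t\le(C-\rho_t/L)\,dt+2\,d\tilde W_t,$$

where $\tilde W$ is a scalar Brownian motion. The scalar Ornstein–Uhlenbeck process defined by equality avoids zero up to time $t$ with probability at most $C(1+\rho_0)e^{-t/C}$. This gives uniqueness. Averaging over two independent starting points with law $\mu$, and using (b), gives the mixing bound.

(b) For the two-sided stationary process,

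$$X_0=\int_{-\infty}^0e^{-sA}\,dW_s+\int_{-\infty}^0e^{-sA}Bg(U^\top X_s)\,ds .$$

The first term is Gaussian with bounded covariance, and the second has bounded length. This proves the moment bound at time $0$ and the bound on $\|\Gamma\|$. The bound on the supremum follows from (1).

Itô's formula for $XX^\top$ gives $\bar A\Gamma+\Gamma\bar A^\top=-I$. For unit $u$, therefore,

$$1=-2\,\mathbf E[(u\cdot S)(u\cdot X_0)]\le C\|u\cdot X_0\|_2.$$

This bounds $\|\Gamma^{-1}\|$, and hence $\|D\|$. The decay of $e^{t\bar A}$ follows from $\frac d{dt}|\Gamma^{1/2}e^{t\bar A^\top}u|^2=-|e^{t\bar A^\top}u|^2$.

(c) Let $\mathbf Q$ be the law on $[0,1]$ of the solution with drift $Ax$ and initial law $\mu$. Since $g$ is bounded, Girsanov's theorem and the Cauchy–Schwarz inequality give $\mathbf Q(\mathcal E)^2\le C\,\mathbf P(\mathcal E)$ for every event $\mathcal E$. Under $\mathbf Q$, given $X_0$, the vector $U^\top X_1$ is Gaussian with covariance between $I/C$ and $I$. Its mean has length at most $C$ with probability at least $1/2$. The claim follows by stationarity.

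(d) By C3, part (c) and the Lipschitz continuity of $\nabla g$,

$$\mathbf E|\nabla g(U^\top X_0)w-y|\ge|w|/C\qquad\text{for all }w,y,$$

and the same holds for $\nabla g^\top$. Taking $w=U^\top v$ and $y=Dv$ bounds $|U^\top v|$. Then $|Dv|\le\mathbf E|Jv|+C|U^\top v|$.

For $\gamma=v\cdot\theta$, the bound for $\nabla g^\top$ gives $\mathbf E|U^\top\nabla\gamma|\ge|B^\top v|/C$. By stationarity and the Cauchy–Schwarz inequality,

$$\mathbf E|\nabla\gamma|^2=-2\,\mathbf E[\gamma\,\mathcal L\gamma]\le2(\mathbf E|\gamma|)^{1/2}\big(\mathbf E[|\gamma|(\mathcal L\gamma)^2]\big)^{1/2}\le C(\mathbf E|\gamma|)^{1/2}|B^\top v|^{3/2}.$$

These two bounds prove the second inequality. □

PROOF OF LEMMA 2. Markov's inequality with $p=20\ell$ shows that $\|\zeta\|\le Cb\ell^2$ outside an event of probability $T^{-20}$. Truncating at this level changes the mean by at most $4bT^{-10}$. Now use the matrix Bernstein inequality [23, Theorem 1.6]. It states that a sum of independent centered $d_1\times d_2$ matrices, each of norm at most $R$, has norm at least $t$ with probability at most

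$$(d_1+d_2)\exp\Big\{-\frac{t^2/2}{v+Rt/3}\Big\},$$

where $v$ bounds the norms of the two second-moment matrices of the sum. □

PROOF OF LEMMA 3. Fix $v$ and put $h_t=v-t(\bar A+J(X_t))v$. Since $\partial_s(s\Phi_{s,t}v)=\Phi_{s,t}h_s$, formula (7) gives

$$\mathbf E_x\Big[\theta(X_t)\int_0^th_s\cdot dW_s\Big]=t\,\mathbf E_x[J(X_t)]v.$$

Therefore

$$\mathbf E_x\Big[\Delta\int_0^\varepsilon h_t\cdot dW_t\Big]=\int_0^\varepsilon\mathbf E_x[h_t+tJ(X_t)v]\,dt=\varepsilon v-\frac{\varepsilon^2}2\bar Av .$$

It follows that $\mathbf E_x[\Psi]v=\mathbf E_x[\Delta(\varrho_1+\varrho_2)]$, where

$$\varrho_1=\int_0^\varepsilon tJ(X_t)v\cdot dW_t,\qquad\varrho_2=\int_0^\varepsilon(v-t\bar Av)\cdot\theta(X_t)\,dt .$$

Both variables vanish when $\nu_1(v)=\nu_2(v)=0$. Also, each $b_j$ lies in the range of $B$. So $M$ vanishes on a subspace of codimension at most $4K$, which proves the rank bound.

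The Itô isometry gives $\mathbf E_x[W_\varepsilon\varrho_1]=\int_0^\varepsilon t\,\mathbf E_x[J(X_t)]v\,dt$. Bessel's inequality gives $|\mathbf E_x[W_\varepsilon\varrho_2]|\le(\varepsilon\,\mathbf E_x\varrho_2^2)^{1/2}$. Bound the drift part of $\Delta$ by the Cauchy–Schwarz inequality and use (6). We obtain

$$\begin{aligned}\big|\mathbf E_x[\Psi]v-\tfrac12\varepsilon^2J(x)v\big|&\le C(1+[x])^2\{\varepsilon^{5/2}\nu_1(v)+\varepsilon^{3/2}\nu_2(v)\},\\ |v\cdot\mathbf E_x\Delta-\varepsilon\,v\cdot\theta(x)|&\le C(1+[x])\,\varepsilon^{3/2}|B^\top v|.\end{aligned}\tag{16}$$

Let $X^*$ be the center of the cube containing $PX_0$, or $0$ if there is none. By Lemma 1(b) alone,

$$\mathbf E|PX_0-X^*|^2\le\varepsilon^2+(\varepsilon/r_0)^2\,\mathbf E|PX_0|^4\le C\varepsilon^2.\tag{17}$$

By (13) and Lemma 1(d), $\|U^\top(I-P)\|+\|D(I-P)\|\le C\varepsilon$. Hence $\mathbf E\,\nu_1(X_0-X^*)\le C\varepsilon$, and so

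$$\mathbf E|v\cdot(\theta(X_0)-\theta(X^*))|\le C\varepsilon|B^\top v|,\qquad\mathbf E|(J(X_0)-J(X^*))v|\le C\varepsilon\,\nu_1(v).$$

Since $X^*$ is constant on each cell, any function $f$ satisfies

$$\sum_j|\mathbf E[\phi_jf]|\ge\mathbf E|f(X_0)|-2\,\mathbf E|f(X_0)-f(X^*)|.$$

Apply this to $f=v\cdot\theta$ and to $f=Jv$. Lemma 1(d) and (16) give, for small $\varepsilon$,

$$\sum_j|b_j\cdot v|\ge\frac\varepsilon C|B^\top v|,\qquad\sum_j|\mathbf E[\phi_j\Psi]v|\ge\frac{\varepsilon^2}C\nu_1(v)-C\varepsilon^{3/2}\nu_2(v).$$

The first inequality, applied to $v$ and to $\bar Av$, bounds $\nu_2(v)$ by $C_\varepsilon|Mv|$. The second then bounds $\nu_1(v)$. □

PROOF OF LEMMA 4. Let $\Omega=\{x:|V^\top x|+|\vartheta(x)|\le\ell\}$. By Lemma 1(b), all segments of the fourth sample stay in $\Omega$, except with probability $Cne^{-\ell^2/C}$. Let $s$ be a member of a model and put $f=(s-\vartheta)\mathbf 1_\Omega$. Then $|f|\le C\ell^2$, and $\|f\|_\mu^2$ differs from $\|s-\vartheta\|_\mu^2$ by at most $1/T$.

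Since $s$ and $\vartheta$ take values in the range of $V$, on the event just described we have

$$\gamma_n(s)-\gamma_n(\vartheta)=Q_n-2M_n,\qquad Q_n=\Big\langle\int_0^1|f(X_t)|^2dt\Big\rangle,\qquad M_n=\Big\langle\int_0^1f(X_t)\cdot dW_t\Big\rangle .$$

Bernstein's inequality and the exponential supermartingale give, with probability at least $1-4e^{-x}$,

$$\big|Q_n-\|f\|_\mu^2\big|\le\tfrac12\|f\|_\mu^2+\frac{C\ell^4x}n,\qquad|M_n|\le\tfrac14Q_n+\frac{2x}n .$$

Each model has at most $e^{CN\ell}$ members with coefficients on a grid of step $1/(NT^2)$, and there are polynomially many models. A union bound with $x$ a large multiple of $N\ell$ shows that all these members satisfy

$$\tfrac14\|s-\vartheta\|_\mu^2-\frac{C\ell^5N}n\le\gamma_n(s)-\gamma_n(\vartheta)\le3\|s-\vartheta\|_\mu^2+\frac{C\ell^5N}n .\tag{18}$$

By the same exponential inequality, the averaged stochastic integrals of all basis functions of all models are at most $1$ in absolute value, outside an event of probability $O(T^{-3})$. Rounding the coefficients therefore changes each term of (18) by $O(1/T)$. So (18) holds for every member of every model.

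For large $T$, the penalty $\ell^6N/n$ dominates $C\ell^5N/n$. Apply the left inequality in (18) to $\hat\theta$, then the minimizing property of $\hat\theta$, and then the right inequality to $s$. This proves the lemma. □

## REFERENCES

[1] Aeckerle-Willems, C. and Strauch, C. (2022). Sup-norm adaptive drift estimation for multivariate nonreversible diffusions. *Ann. Statist.* **50** 3484–3509.

[2] Berbee, H. (1979). *Random Walks with Stationary Increments and Renewal Theory.* Mathematisch Centrum, Amsterdam.

[3] Bshouty, N., Mossel, E., O'Donnell, R. and Servedio, R. (2005). Learning DNF from random walks. *J. Comput. System Sci.* **71**.

[4] Ciolek, G., Marushkevych, D. and Podolskij, M. (2022). On Lasso estimator for the drift function in diffusion models. arXiv:2209.05974.

[5] Comte, F., Genon-Catalot, V. and Rozenholc, Y. (2007). Penalized nonparametric mean square estimation of the coefficients of diffusion processes. *Bernoulli* **13**.

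[6] Cornacchia, E., Mikulincer, D. and Mossel, E. (2026). The benefits of temporal correlations: SGD learns $k$-juntas from random walks efficiently. arXiv:2605.10237.

[7] Dalalyan, A. (2005). Sharp adaptive estimation of the drift function for ergodic diffusions. *Ann. Statist.* **33** 2507–2528.

[8] Dalalyan, A., Juditsky, A. and Spokoiny, V. (2008). A new algorithm for estimating the effective dimension-reduction subspace. *J. Mach. Learn. Res.* **9**.

[9] Damian, A., Pillaud-Vivien, L., Lee, J. D. and Bruna, J. (2024). Computational-statistical gaps in Gaussian single-index models. arXiv:2403.05529.

[10] Dexheimer, N. and Strauch, C. (2024). On Lasso and Slope drift estimators for Lévy-driven Ornstein–Uhlenbeck processes. *Bernoulli* **30**.

[11] Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. arXiv:1611.03473.

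[12] Foster, D. J., Rakhlin, A. and Sarkar, T. (2020). Learning nonlinear dynamical systems from a single trajectory. arXiv:2004.14681.

[13] Gaïffas, S. and Matulewicz, G. (2019). Sparse inference of the drift of a high-dimensional Ornstein–Uhlenbeck process. *J. Multivariate Anal.* **169** 1–20.

[14] Gaitonde, J., Moitra, A. and Mossel, E. (2025). Bypassing the noisy parity barrier: Learning higher-order Markov random fields from dynamics. In *Proc. 57th ACM Symposium on Theory of Computing.*

[15] Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1**.

[16] Hristache, M., Juditsky, A., Polzehl, J. and Spokoiny, V. (2001). Structure adaptive approach for dimension reduction. *Ann. Statist.* **29**.

[17] Krener, A. J. (1988). Reciprocal diffusions and stochastic differential equations of second order. *Stochastics* **24**.

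[18] Lindvall, T. and Rogers, L. C. G. (1986). Coupling of multidimensional diffusions by reflection. *Ann. Probab.* **14**.

[19] Nualart, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

[20] Oga, A. and Koike, Y. (2021). Drift estimation for a multi-dimensional diffusion process using deep neural networks. arXiv:2112.13332.

[21] Rœlly, S. and Thieullen, M. (2005). Duality formula for the bridges of a Brownian diffusion: Application to gradient drifts. *Stochastic Process. Appl.* **115** 1677–1700.

[22] Strauch, C. (2015). Sharp adaptive drift estimation for ergodic diffusions: The multivariate case. *Stochastic Process. Appl.* **125**.

[23] Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* **12**.

[24] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation.* Springer, New York.
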